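\documentclass[prd,floatfix]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3.0cm]{geometry}
\usepackage{hyperref}

\begin{document}

\title{Complete Breaking of Rotational Symmetry in Three Dimensional Non-commutative Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
On three dimensional space with constant non-commutativity $\theta$, the Hamiltonian of a central potential is known not to commute with the natural representation of the rotation group. We prove that this breaking is complete. For every $\theta>0$ and every central potential with positive radial derivative, including the Coulomb and Yukawa potentials, all bound states are non-degenerate unless the mass lies in a countable set. For every fixed mass the same holds, outside a countable set of values of $\theta$, for the Coulomb potential and for every confining central polynomial, monotonic or not. All conserved operators then commute on the bound states, so that no choice of generators or co-product can restore the symmetry. No expansion in $\theta$ is made. The isotropic oscillator shows that the exceptional set can be dense, and we also restrict the symmetries that can occur on it.
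\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Doplicher, Fredenhagen and Roberts \cite{DFR} observed that gravity and quantum theory together limit the accuracy of position measurements, and proposed non-commuting coordinates to express this limit. The simplest such algebra, which also arises in string theory \cite{SW}, is
\begin{equation}
[\hat x_i,\hat x_j]=i\theta_{ij}=i\epsilon_{ijk}\theta_k
\end{equation}
with a constant matrix $\Theta=\{\theta_{ij}\}$. The vector $\vec\theta$ singles out a direction, and one has to ask how much of the symmetry of a central potential survives.

Sinha, Chakraborty and Scholtz \cite{SCS} addressed this by extending the operator formulation of \cite{Well,Gouba} to three dimensions and constructing the generators $\hat J_i$ of rotations. They found that the Hamiltonian fails to commute with these generators even for a central potential, and that the ground state of the isotropic oscillator retains only the rotations about $\vec\theta$. An earlier approach with twisted generators had also met anomalies \cite{CKT}. Much subsequent work recovers the symmetry by changing the coordinate algebra \cite{GKP,Other}.

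The results of \cite{SCS,CKT} concern particular generators. They leave open whether some other representation of the rotation group commutes with the Hamiltonian. This can happen: Kijanka and Kosi\'nski \cite{KK} showed that the planar oscillator has a hidden $SU(2)$ symmetry for a dense set of values of $\theta=|\vec\theta|$, and a non-degenerate spectrum otherwise. To exclude every representation one must exclude degeneracy. Beyond the oscillator, the results on this point known to us are perturbative, in small $\theta$ \cite{CST,Rel} or, on the plane, in large $\theta$ \cite{Gamboa}. The first order shift of a spinless level is proportional to the magnetic quantum number $m$, so that it does not separate the $m=0$ states of a hydrogen shell. Moreover, such expansions do not control all levels at a given $\theta$, and for singular potentials the spectrum need not be analytic at $\theta=0$ \cite{Nieto}.

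Here we prove, for large classes of central potentials that include the Coulomb potential and all confining polynomials, that \emph{every} bound state is non-degenerate outside a countable set of values of one parameter. The precise statements are (A) and (B) in section \ref{pot}. They do not follow from the usual genericity theorems \cite{Generic}, which perturb the operator within an infinite dimensional family and say nothing about a given central potential.

Our strategy is that of Hillairet and Judge \cite{HJ}, who proved generic simplicity for triangles and ellipses by following analytic eigenvalue branches into a singular limit. That such a branch loses its kinetic energy along a sequence, and concentrates at critical points of the potential, is an observation of Hillairet, extended by Haller \cite{HH}. The difficulty particular to our problem is that infinitely many angular momentum sectors share each limiting energy. They are separated only at a higher order, by the non-commutative Laplacian.

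The plan is the following. Section \ref{review} recalls the formalism. Section \ref{pot} specifies the potentials and states the results. Section \ref{limit} excludes degeneracy in the limit of small kinetic energy, and section \ref{simple} carries this to finite values of the parameters. Section \ref{except} treats the exceptional values and section \ref{conc} concludes. Two estimates are proved in the Appendix.

\section{Review of three dimensional non-commutative quantum mechanics}
\label{review}

We follow \cite{SCS}, with $\hbar=1$ and the third axis along $\vec\theta$. Then $b=(\hat x_1+i\hat x_2)/\sqrt{2\theta}$ is an annihilation operator, with number states $|n\rangle$, and $\hat x_3=\sqrt\theta\,\zeta$ commutes with it. The quantum Hilbert space $\mathcal H_q$ consists of the operators
\begin{equation}
\psi=\sum_{n,k\geq0}\psi_{nk}(\zeta)|n\rangle\langle k|,\qquad
\|\psi\|^2=(\psi|\psi)=\sum_{n,k}\int d\zeta\,|\psi_{nk}|^2<\infty .
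\end{equation}
Positions and momenta act by
\begin{equation}
\hat X_i\psi=\hat x_i\psi,\quad
\hat P_1\psi=\frac1\theta[\hat x_2,\psi],\quad
\hat P_2\psi=-\frac1\theta[\hat x_1,\psi],\quad
\hat P_3\psi=-\frac{i}{\sqrt\theta}\,\partial_\zeta\psi .
\end{equation}
In the Moyal basis $\mathcal H_q$ becomes $L^2(\mathbb R^3)$, with $\hat P_i=-i\partial_i$ and $\hat X_i=x_i-\frac12\theta_{ij}\hat P_j$. The angular momentum is $\hat J_i=\epsilon_{ijk}\hat X^{(c)}_j\hat P_k$, where $\hat X^{(c)}_j$ is the mean of left and right multiplication by $\hat x_j$. Substitution gives $\hat J_3\psi=-[b^\dagger b,\psi]$ and
\begin{equation}
\hat X^2=\theta\rho,\quad \rho=2n+1+\zeta^2,\qquad
\hat P^2=\frac K\theta,\quad K=2T-\partial_\zeta^2,\quad T\psi=[b^\dagger,[b,\psi]].
\end{equation}
Here $\rho$ multiplies the component $\psi_{nk}$. Neither $\rho$ nor $K$ depends on $\theta$, and
\begin{equation}
(\psi|K|\psi)=2\|[b,\psi]\|^2+\|\partial_\zeta\psi\|^2 .
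\label{Kform}
\end{equation}

Let $\mathcal H^{[m]}$ be the sector $\hat J_3=m$. Its states have the components $\psi_n\equiv\psi_{n,n+m}$ with $n\geq\max(0,-m)$, and we set $\psi_n=0$ for other $n$. In this sector
\begin{equation}
(T\psi)_n=(2n+m+1)\psi_n-\sqrt{n(n+m)}\,\psi_{n-1}-\sqrt{(n+1)(n+m+1)}\,\psi_{n+1},
\label{T}
\end{equation}
which is the three-term structure known from the plane \cite{Well,Falomir}. We write $\langle\cdot,\cdot\rangle$ for the inner product of components in $L^2(\mathbb R)$.

\section{Central potentials and their bound states}
\label{pot}

By a \emph{potential} we mean an operator
\begin{equation}
(W\psi)_{nk}=w_n(\zeta^2)\,\psi_{nk},
\end{equation}
where the real functions $w_n\in C^1[0,\infty)$ have a common lower bound. We call it \emph{increasing} if
\begin{equation}
w_n'(s)>0,\qquad w_{n+1}(s)>w_n(s)\qquad\text{for all } n,s\geq0 .
\label{incr}
\end{equation}
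A central potential $V=v(\hat X^2)$ has $w_n(s)=v(\theta(2n+1+s))$. It is increasing whenever $v$ is $C^1$ with $v'>0$ on $[\theta,\infty)$. A singularity of $v$ at the origin is harmless, since $\hat X^2\geq\theta$. Thus the attractive Coulomb, Yukawa, Gaussian, Woods-Saxon, logarithmic and power law potentials are all increasing.

A central polynomial may instead be Weyl ordered, in which case it obeys the condition $\hat J_iV(\hat x)=0$ of \cite{SCS} exactly. The Weyl ordered form of $e^{\tau(x_1^2+x_2^2)/\theta}$ has the eigenvalue $(1+\tau)^n/(1-\tau)^{n+1}$ on $|n\rangle$ \cite{CG}. Expanding in $\tau$, the Weyl ordered form of $|\vec x|^{2\gamma}$, $\gamma=0,1,2,\dots$, is $\theta^\gamma\omega_\gamma$ with
\begin{equation}
\omega_\gamma=\sum_{j=0}^\gamma\binom\gamma j\zeta^{2(\gamma-j)}\,j!\sum_{l=0}^j2^l\binom nl\binom jl .
\end{equation}
We read off that $\omega_\gamma\geq1$, that $\omega_\gamma=\rho^\gamma+O(\rho^{\gamma-1})$, and that $\omega_\gamma$ is increasing for $\gamma\geq1$.

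A particle of mass $\mu$ has the Hamiltonian
\begin{equation}
H=\frac{\hat P^2}{2\mu}+V=\frac{K}{2\mu\theta}+V,
\end{equation}
defined as a sum of quadratic forms. It commutes with $\hat J_3$. Below the threshold
\begin{equation}
\Sigma=\liminf_{n+s\to\infty}w_n(s)\in(-\infty,\infty]
\end{equation}
its spectrum consists of isolated eigenvalues of finite multiplicity (see Appendix). We call the corresponding eigenvectors \emph{bound states}. For a confining potential $\Sigma=\infty$ and they span $\mathcal H_q$. Multiplicity is always counted in the whole of $\mathcal H_q$. Our main results are the following.

\medskip\noindent
{\bf (A)} {\it Fix $\theta>0$ and an increasing potential $V$. The pairs $(\mu,E)$ for which $E$ is a degenerate eigenvalue of $H$ have no accumulation point in $(0,\infty)\times(-\infty,\Sigma)$. In particular, for all but countably many $\mu$ every bound state is non-degenerate.}

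\medskip\noindent
{\bf (B)} {\it Fix $\mu>0$ and let
\begin{equation}
V=\sum_{a=1}^pc_a(\hat X^2)^{\gamma_a},\qquad\gamma_1>\dots>\gamma_p,
\label{powers}
\end{equation}
with real coefficients and exponents. Suppose that either

(a) $\gamma_1>0$ and $c_1>0$, so that $\Sigma=\infty$; or

(b) $-1<\gamma_1<0$, $c_1<0$ and $c_a\geq0$ for $a\geq2$, so that $\Sigma=0$.

\noindent
Then the pairs $(\theta,E)$ for which $E$ is a degenerate eigenvalue of $H$ have no accumulation point in $(0,\infty)\times(-\infty,\Sigma)$. In particular, for all but countably many $\theta$ every bound state is non-degenerate. For a polynomial the same is true with Weyl ordering.}

\medskip
Case (a) contains every confining central polynomial, for instance the Mexican hat, as well as the Cornell potential. Case (b) contains the Coulomb and Kratzer potentials.

\section{The limit of small kinetic energy}
\label{limit}

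Both results rest on the following statement.

\medskip\noindent
{\bf (L)} {\it Fix integers $m,m'$, possibly equal. There is no sequence of positive numbers $\eta_i\to0$, real numbers $E_i\to E_*$, potentials $W^{(i)}$ and orthonormal pairs $\psi^{(i)}\in\mathcal H^{[m]}$, $\phi^{(i)}\in\mathcal H^{[m']}$ with all of these properties:

(1) both states are eigenvectors of $\eta_iK+W^{(i)}$ with eigenvalue $E_i$;

(2) for each $n$, $w^{(i)}_n\to w^*_n$ in $C^1$ on compact intervals, where $W^*$ is increasing;

(3) for some $\Lambda,\delta>0$ and all $i$, $w^{(i)}_n(s)\geq E_i+\delta$ whenever $n+s\geq\Lambda$;

(4) $\eta_i(\psi^{(i)}|K|\psi^{(i)})\to0$ and $\eta_i(\phi^{(i)}|K|\phi^{(i)})\to0$.}

\medskip
Suppose that such a sequence exists. We suppress the index $i$, to which all limits refer. We shall show that the two states concentrate in the same component, that they have the same profile there, and that they lie in the same sector.

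With $U_n(\zeta)=w_n(\zeta^2)-E$, the eigenvalue equation reads
\begin{equation}
-\eta\psi_n''+U_n\psi_n=-2\eta(T\psi)_n .
\label{ode}
\end{equation}
For fixed $n$ the norm $\|(T\psi)_n\|$ is bounded along the sequence, by (\ref{T}). In particular $\psi_n$ is locally in $H^2$. Also $\eta\|\psi_n'\|^2\to0$ by (\ref{Kform}) and property (4). Let $g\in C_c^\infty(\mathbb R)$ be real. Multiply (\ref{ode}) by $g\bar\psi_n$ and by $2g\bar\psi_n'$, take real parts and integrate by parts:
\begin{eqnarray}
\int gU_n|\psi_n|^2&=&-\eta\,{\rm Re}\int\left[g|\psi_n'|^2+g'\bar\psi_n\psi_n'+2g\bar\psi_n(T\psi)_n\right]\to0,
\label{id1}\\
\int(gU_n)'|\psi_n|^2&=&\eta\,{\rm Re}\int\left[g'|\psi_n'|^2+4g\bar\psi_n'(T\psi)_n\right]\to0 .
\label{id2}
\end{eqnarray}
Subtracting (\ref{id1}), with $g'$ in place of $g$, from (\ref{id2}) gives $\int gU_n'|\psi_n|^2\to0$.

Pass to a subsequence along which each measure $|\psi_n|^2d\zeta$ converges, on continuous functions of compact support, to a measure $\nu_n$. By property (2),
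\begin{equation}
\left(w_n^*(\zeta^2)-E_*\right)\nu_n=0,\qquad \zeta\,{w_n^*}'(\zeta^2)\,\nu_n=0 .
\end{equation}
By (\ref{incr}), $\nu_n$ is therefore supported at $\zeta=0$, and it vanishes unless
\begin{equation}
w_n^*(0)=E_* .
\label{thresh}
\end{equation}
This equation has at most one solution $n$.

Next we check that no probability escapes to infinity. Choose $g_n\in C_c^\infty(\mathbb R)$ with $0\leq g_n\leq1$, such that $g_n=1$ where $n+\zeta^2\leq\Lambda$ and $g_n=0$ for $n>\Lambda$. Property (3), the eigenvalue equation and (\ref{id1}) give
\begin{eqnarray}
\delta\sum_n\int(1-g_n)|\psi_n|^2&\leq&\sum_n\int(1-g_n)U_n|\psi_n|^2\nonumber\\
&=&-\eta(\psi|K|\psi)-\sum_{n\leq\Lambda}\int g_nU_n|\psi_n|^2\to0 .
\end{eqnarray}
The $\nu_n$ thus have total mass one. Hence (\ref{thresh}) has a solution $n_*$, and $\nu_{n_*}$ is the unit mass at the origin. After passing to a further subsequence the same holds for $\phi$, with the same $n_*$.

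Put $u=\psi_{n_*}$ and $f=\phi_{n_*}$, and fix $\chi\in C_c^\infty(-1,1)$ with $0\leq\chi\leq1$ and $\chi(0)=1$. We have shown that
\begin{equation}
\|\chi u\|\to1,\qquad\|u-\chi u\|\to0,\qquad\sum_{n\neq n_*}\|\psi_n\|^2\to0,
\label{conc1}
\end{equation}
and likewise for $f$ and $\phi$.

To compare $u$ with $f$ we need a gap estimate that is uniform in the level number, because we have no information on the rate at which $E$ approaches $E_*$. It is proved in the Appendix.

\medskip\noindent
{\bf (G)} {\it Let $U\in C^1(\mathbb R)$ be even, with $0<\alpha\leq U'(\zeta)/\zeta\leq\beta$ for $\zeta\neq0$. Then the eigenvalues of $-\eta\partial_\zeta^2+U$ are simple, and any two of them differ by at least $\Gamma\sqrt\eta$, where $\Gamma=\alpha/(6\sqrt\beta)$.}

\medskip
Let $\tilde U$ be the $C^1$ function that equals $U_{n_*}$ on $[-1,1]$ and has $\tilde U'(\zeta)=2\zeta w_{n_*}'(1)$ outside. By property (2) it satisfies the hypothesis of (G) for large $i$, with $\alpha,\beta$ independent of $i$. For $\tilde L=-\eta\partial_\zeta^2+\tilde U$, equation (\ref{ode}) gives
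\begin{equation}
\|\tilde L(\chi u)\|=\eta\,\|2\chi(T\psi)_{n_*}+2\chi'u'+\chi''u\|=o(\sqrt\eta),
\label{quasi}
\end{equation}
since $\sqrt\eta\,\|u'\|\to0$. By (G), the spectral subspace of $\tilde L$ for the interval $|\lambda|<\Gamma\sqrt\eta/2$ has dimension at most one. The part of $\chi u$ orthogonal to this subspace has norm at most $2\|\tilde L(\chi u)\|/(\Gamma\sqrt\eta)$, which tends to zero by (\ref{quasi}). The same is true of $\chi f$. Together with (\ref{conc1}) this yields
\begin{equation}
|\langle f,u\rangle|\to1 .
\label{overlap}
\end{equation}

It remains to compare the sectors. The functions $u$ and $f$ lie in the form domain of $L=-\eta\partial_\zeta^2+U_{n_*}$, and by (\ref{ode}) they lie in the domain of this self-adjoint operator. From (\ref{T}) and (\ref{conc1}) we have, in norm,
\begin{equation}
(T\psi)_{n_*}=(2n_*+m+1)u+o(1),\qquad(T\phi)_{n_*}=(2n_*+m'+1)f+o(1).
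\end{equation}
Consequently
\begin{equation}
0=\frac{\langle Lf,u\rangle-\langle f,Lu\rangle}{2\eta}=(m-m')\langle f,u\rangle+o(1).
\label{sector}
\end{equation}
By (\ref{overlap}) this forces $m=m'$. But then $(\phi|\psi)=\langle f,u\rangle+o(1)$ has modulus tending to one, whereas the two states are orthogonal. This contradiction proves (L).

\section{Absence of degeneracy at finite mass and $\theta$}
\label{simple}

We now show that an accumulation of degeneracies would persist all the way into the limit just studied. Let $A(t)=\eta(t)K+W_t$, $t>0$, have a threshold $\Sigma$ independent of $t$. Assume that it is a self-adjoint holomorphic family of type (B), that is, its quadratic forms have a common domain and extend holomorphically to closed sectorial forms near the positive axis.

We use the following facts of Rellich-Kato theory (\cite{Kato}, chapter VII, sections 1, 3 and 4). The set of pairs $(t,E)$ with $E$ in the spectrum of $A(t)$ is closed. If $E_0$ is an isolated eigenvalue of $A(t_0)$ of finite multiplicity, there is a rectangle $|t-t_0|<\tau$, $|E-E_0|<\sigma$ in which the spectrum, counted with multiplicity, consists of the graphs of finitely many analytic functions $E_j(t)$ with $E_j(t_0)=E_0$. These have orthonormal analytic eigenvectors $\psi_j(t)$, and
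\begin{equation}
E_j'(t)=(\psi_j|A'(t)|\psi_j).
\label{HF}
\end{equation}
Applying this in each sector, we may take every $\psi_j(t)$ in a fixed $\mathcal H^{[m]}$.

Suppose that degenerate pairs accumulate at $(t_0,E_0)$ with $E_0<\Sigma$. Then two of the $E_j$ agree on a sequence converging to $t_0$, and hence identically. Let $m,m'$ be their sectors. We call an analytic function $E(t)<\Sigma$ on an open interval a \emph{double branch} if near each point it coincides with two of the local functions $E_j$, belonging to the sectors $m$ and $m'$. We have just found one near $t_0$.

A double branch continues past an end point $t_1\in(0,\infty)$ if it stays in a compact subset of $(-\infty,\Sigma)$ as $t\to t_1$. Indeed, it then has a limit point $E_1<\Sigma$, which is an eigenvalue of $A(t_1)$. Choose the rectangle at $(t_1,E_1)$ so narrow that all its graphs lie within $\sigma/2$ of $E_1$. The branch enters this rectangle, and being continuous it cannot leave through the top or bottom. At each $t$ it equals two of the local functions, with sectors $m$ and $m'$. One such pair occurs for uncountably many $t$. Both members of that pair then coincide with $E(t)$, and they provide the continuation.

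To prove (A), take $t=\eta=1/(2\mu\theta)$ and $A(\eta)=\eta K+V$. This family is linear in $\eta$, and of type (B) on the form domain of $K+V$. If (A) fails, there is a double branch $E(\eta)$ near some $\eta_0$, with orthonormal eigenvectors $\psi,\phi$. By (\ref{HF}),
\begin{equation}
E'(\eta)=(\psi|K|\psi)=(\phi|K|\phi)\geq0 .
\end{equation}
As $\eta$ decreases, $E$ stays between $\inf V$ and $E(\eta_0)<\Sigma$. The branch therefore extends to $(0,\eta_0]$ and has a limit $E_*$ at zero. Since $E'$ is integrable on this interval and $1/\eta$ is not, there is a sequence $\eta_i\to0$ with $\eta_iE'(\eta_i)\to0$. This is property (4) of (L). Properties (1) and (2) hold with $W^{(i)}=V$, and (3) holds because $E(\eta_0)<\Sigma$. We have contradicted (L), so the degenerate pairs do not accumulate. A set without accumulation points in an open subset of the plane is countable, and (A) follows.

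To prove (B), take $t=\theta$, and write $\Omega_a=\rho^{\gamma_a}$, or $\Omega_a=\omega_{\gamma_a}$ for Weyl ordering. With $\delta_a=\gamma_1-\gamma_a$ we set
\begin{equation}
A(\theta)=\theta^{-\gamma_1}H=\eta K+W_\theta,\qquad
\eta=\frac{\theta^{-1-\gamma_1}}{2\mu},\qquad
W_\theta=c_1\Omega_1+\sum_{a\geq2}c_a\theta^{-\delta_a}\Omega_a .
\end{equation}
Since $\Sigma$ is $0$ or $\infty$, it suffices to prove the claim for $A(\theta)$. For $a\geq2$ the ratio $\Omega_a/\Omega_1$ is bounded and tends to zero as $\rho\to\infty$. These terms are thus form bounded with relative bound zero, and the family is of type (B) on the form domain of $K+\Omega_1$. If (B) fails, there is a double branch near some $\theta_0$. Along it, (\ref{HF}) gives
\begin{equation}
\theta E'=-(1+\gamma_1)\,\eta\langle K\rangle-\sum_{a\geq2}\delta_ac_a\theta^{-\delta_a}\langle\Omega_a\rangle,
\label{flow}
\end{equation}
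where the expectation values may be taken in either of the two eigenvectors.

In case (a), on any compact interval of $\theta$ we have $W_\theta\geq\frac12c_1\Omega_1-C$, so that
\begin{equation}
\eta\langle K\rangle+\tfrac12c_1\langle\Omega_1\rangle\leq E+C .
\label{apriori}
\end{equation}
Then (\ref{flow}) gives $|E'|\leq C'(|E|+1)$. By Gronwall's inequality $E$ stays bounded on such intervals, and the branch extends to $[\theta_0,\infty)$. For large $\theta$, (\ref{apriori}) holds with $C=0$. Hence $E>0$ and $(\log E)'\leq C''\theta^{-1-\delta_2}$, so that $E$ is bounded as $\theta\to\infty$. (If $p=1$, the terms containing $\delta_2$ are absent, here and below.)

In case (b), (\ref{flow}) gives $E'\leq0$. Thus $c_1\leq E\leq E(\theta_0)<0$, and again the branch extends to $[\theta_0,\infty)$ and is bounded.

In both cases we obtain, for large $\theta$ and for both eigenvectors,
\begin{equation}
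0\leq(1+\gamma_1)\,\eta\langle K\rangle\leq-\theta E'+C'''\theta^{-\delta_2}.
\end{equation}
The right side is integrable at infinity against $d\theta/\theta$, so it tends to zero along some sequence $\theta_i\to\infty$. Then $\eta_i\to0$, and along a subsequence $E(\theta_i)$ converges. Properties (1) and (4) of (L) hold. Property (2) holds with $W^*=c_1\Omega_1$, which is increasing because $c_1\gamma_1>0$. Property (3) follows from $W_\theta\geq\frac12c_1\Omega_1$ in case (a), and from $W_\theta\geq c_1\rho^{\gamma_1}$ and $E\leq E(\theta_0)<0$ in case (b). This contradiction proves (B).

Several consequences can now be drawn.

(i) Away from the exceptional values, an operator that preserves the eigenspaces of $H$ acts on each bound state by a number. On the span of the bound states every conserved operator, including $\hat J_3$, is thus a function of $H$. The groups $SO(3)$ and $SU(2)$ have no non-trivial one dimensional representation. Hence {\it every unitary representation of these groups that commutes with $H$ is trivial on the bound states}, and for a confining potential it is trivial on all of $\mathcal H_q$. Nothing has been assumed about the form of the generators or about their co-product.

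(ii) The hydrogen Hamiltonian, with $V=-e^2(\hat X^2)^{-1/2}$, has infinitely many bound states. To see this, take Moyal wave functions $\lambda^{-3/2}F(\vec x/\lambda)$, with $F$ normalized in a finite dimensional space of Schwartz functions and $\lambda$ large. Then $\langle\hat P^2\rangle\leq C\lambda^{-2}$, while Jensen's inequality gives $\langle(\hat X^2)^{-1/2}\rangle\geq\langle\hat X^2\rangle^{-1/2}\geq c/\lambda$. So $H$ is negative on subspaces of any dimension. By (B), for all but countably many $\theta$ no two of these levels coincide. The $SO(4)$ symmetry of the atom is then lost entirely, whereas it survives on fuzzy space \cite{GKP}.

(iii) Multiplying $V$ by a positive constant changes the multiplicities in the same way as multiplying $\mu$ by it. In (A) one may therefore fix both $\mu$ and $\theta$ and vary the coupling constant.

(iv) Statement (A) extends to $V=v(\hat X^2)$, $v'>0$, in any dimension $D=2r$ or $2r+1$. Let $\Theta$ have $r$ blocks $\theta_1,\dots,\theta_r>0$, and suppose that each of the sets $\{\theta_a\}$ and $\{1/\theta_a\}$ consists of $r$ rationally independent numbers. This holds for almost every $\Theta$. The labels $n,k,m$ become multi-indices and $T/\theta$ becomes $\sum_aT_a/\theta_a$. Only two steps need attention. Equation (\ref{thresh}) becomes $v(\sum_a\theta_a(2n_a+1))=E_*$, which still has at most one solution. Equation (\ref{sector}) gives $\sum_a(m_a-m_a')/\theta_a=0$, which still forces $m=m'$. For even $D$ the variable $\zeta$ is absent, so $u$ and $f$ are numbers of modulus tending to one and (\ref{overlap}) needs no gap estimate.

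\section{On the exceptional values}
\label{except}

The isotropic oscillator, $V=\frac12\mu\omega^2\hat X^2$, shows that exceptional values do occur. Adding the motion along the third axis to the planar spectrum \cite{NP,KK} gives
\begin{equation}
E=\omega\left[q\left(n_++\tfrac12\right)+q^{-1}\left(n_-+\tfrac12\right)+n_3+\tfrac12\right],\qquad
q=\kappa+\sqrt{1+\kappa^2},\quad\kappa=\frac{\mu\omega\theta}2,
\end{equation}
with $n_\pm,n_3=0,1,2,\dots$. There is a degeneracy exactly when $q$, $1$ and $q^{-1}$ are rationally dependent, that is, when $q$ is rational or a quadratic irrational. This is a dense set of values of $\theta$, and also of $\mu$ at fixed $\mu\omega^2$. At these values the multiplicities are unbounded, so non-trivial representations of $SO(3)$ do commute with $H$. The exceptional sets in (A) and (B) therefore cannot in general be taken finite, or even nowhere dense.

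For increasing potentials, however, such an accidental symmetry cannot be interpreted as spatial rotation. The next two statements hold for all $\mu,\theta>0$.

\medskip\noindent
{\bf (C)} {\it Let $V$ be increasing, and let $E_l^{[m]}$ be the $l$-th bound state energy in $\mathcal H^{[m]}$, counted with multiplicity. If $m>0$ and $E_l^{[-m]}$ exists, then so does $E_l^{[m]}$, and $E_l^{[m]}<E_l^{[-m]}$. If $H$ has a bound state in a sector $m\neq0$, then no unitary representation of $SU(2)$ with third generator $\hat J_3$ commutes with $H$.}

\medskip
The transposition $\psi_{nk}\to\psi_{kn}$ is the reflection $x_2\to-x_2$ in the Moyal basis. It is unitary, preserves the kinetic energy and maps $\mathcal H^{[-m]}$ onto $\mathcal H^{[m]}$. In the potential energy it replaces the factor $w_{k+m}$ of $|\psi_{k+m,k}|^2$ by the smaller factor $w_k$. It thus strictly lowers the energy of each state in the span of the first $l$ eigenvectors, and the min-max principle gives the inequality. This ordering was seen numerically for the planar well in \cite{Thom}. If the representation existed, its rotation by $\pi$ about the first axis would make the restrictions of $H$ to $\mathcal H^{[m]}$ and $\mathcal H^{[-m]}$ unitarily equivalent, which contradicts the inequality for $l=1$.

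\medskip\noindent
{\bf (D)} {\it Let $V=v(\hat X^2)$ with $v'>0$. If a unitary operator $S$ commutes with $H$ and $S^{-1}\hat P_iS=R_{ij}\hat P_j$ for some $R\in SO(3)$, then $R\vec\theta=\vec\theta$.}

\medskip
Indeed, $S$ commutes with $\hat P^2$. It therefore preserves the quadratic form of $V$ on the form domain of $H$. This domain contains the finite matrices with entries in $C_c^\infty(\mathbb R)$, so it is a form core for $V$. Hence $S$ commutes with $V$, and with $\hat X^2=v^{-1}(V)$. On the domain of $\hat X^2$ we have
\begin{equation}
e^{i\vec a\cdot\hat P}\hat X^2e^{-i\vec a\cdot\hat P}=\hat X^2+2\vec a\cdot\hat X+\vec a^{\,2}.
\end{equation}
Conjugating this by $S$ gives $S^{-1}\hat X_iS=R_{ij}\hat X_j$ on the same domain. The commutation relations then require $R\Theta R^T=\Theta$, which is the claim.

\section{Conclusions}
\label{conc}

The symmetry breaking found in \cite{SCS} for one representation of the rotation group has been shown to hold for all of them. For every increasing central potential and every confining central polynomial, the bound states are non-degenerate outside a countable set of masses or of values of $\theta$, respectively. No non-abelian group of symmetries can then act faithfully on them. The oscillator shows that a countable dense set of exceptions has to be allowed. For increasing central potentials, a rotation group appearing at these values cannot act on the momentum in the usual way. Nor can it contain $\hat J_3$, once a state with $m\neq0$ is bound.

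The argument does not decide whether a prescribed value of the parameters is exceptional. It also leaves open the case of potentials that are neither increasing nor covered by (B), such as the square well, and it makes no statement about eigenvalues at or above the threshold.

\section{Appendix}

We first show that $\eta K+W$ has discrete spectrum below $\Sigma$. From $[b,\psi]_{n,k+1}=\sqrt{n+1}\,\psi_{n+1,k+1}-\sqrt{k+1}\,\psi_{nk}$ we obtain, for each $n$,
\begin{equation}
\sum_k(k+1)\|\psi_{nk}\|^2\leq2(n+1)\|\psi\|^2+2\|[b,\psi]\|^2 .
\end{equation}
Let $\Pi$ project on $n+\zeta^2\leq\Lambda$, and consider the states with $\|\psi\|^2+(\psi|K|\psi)\leq1$. By this inequality their components with $n\leq\Lambda$ and large $k$ have uniformly small total norm. The finitely many remaining components with $n\leq\Lambda$ are bounded in $H^1$, by (\ref{Kform}). Rellich's compactness theorem then shows that $\Pi(K+1)^{-1/2}$ is compact. For any $\lambda<\Sigma$ there are $\Lambda$ and $C$ with $W\geq\lambda-C\Pi$. By Weyl's theorem $\eta K+\lambda-C\Pi$ has no essential spectrum below $\lambda$, and by the min-max principle neither has $\eta K+W$.

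Next we prove (G). We may assume $U(0)=0$. The substitution $\zeta=\eta^{1/4}y$ extracts a factor $\sqrt\eta$ from the operator and preserves $\alpha$ and $\beta$, so we may also set $\eta=1$. Since $\frac12\alpha y^2\leq U\leq\frac12\beta y^2$, the spectrum is discrete and bounded below by $\sqrt{\alpha/2}$. By Sturm's theory it is simple, and the eigenfunctions are alternately even and odd.

For a real normalized eigenfunction $u$ with eigenvalue $\lambda$, introduce the Sonin type function \cite{Szego}
\begin{equation}
F=u'^2+(\lambda-U)u^2,\qquad F'=-U'u^2 .
\end{equation}
On $y\geq0$ it is integrable and decreasing, so that $F(y)\leq F(0)=\int_0^\infty U'u^2$. Put $y_0=\sqrt{\lambda/\beta}$. On $[0,y_0]$ we have $U\leq\lambda/2$, and hence $u^2\leq2F(0)/\lambda$. Beyond $y_0$ we have $U'\geq\alpha y_0$. Using $\alpha\leq\beta$,
\begin{equation}
\frac12=\int_0^\infty u^2\leq F(0)\left(\frac{2y_0}\lambda+\frac1{\alpha y_0}\right)\leq\frac{3\sqrt\beta}{\alpha\sqrt\lambda}\,F(0),
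\end{equation}
that is, $F(0)\geq\Gamma\sqrt\lambda$. For an even eigenfunction $u_e$ and an odd eigenfunction $u_o$, with eigenvalues $\lambda_e$ and $\lambda_o$, this reads
\begin{equation}
u_e(0)^2\geq\Gamma\lambda_e^{-1/2},\qquad u_o'(0)^2\geq\Gamma\lambda_o^{1/2}.
\end{equation}
Green's identity on the half line gives $(\lambda_o-\lambda_e)\int_0^\infty u_eu_o=u_e(0)u_o'(0)$, and the integral has modulus at most $\frac12$. Therefore
\begin{equation}
|\lambda_o-\lambda_e|\geq2\Gamma\left(\frac{\lambda_o}{\lambda_e}\right)^{1/4}.
\end{equation}
If $\lambda_e\leq16\lambda_o$, the right side is at least $\Gamma$. Otherwise $\lambda_e-\lambda_o>15\sqrt{\alpha/2}>\Gamma$. Consecutive eigenvalues have opposite parity, so (G) follows.

\end{document}
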